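# The sharp threshold for hyperbolic distortion at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gumenyuk, Kourou, Moucha and Roth proved that a holomorphic self-map of the disk whose hyperbolic distortion tends to $1$ along a radius has a unimodular angular limit and preserves angles at the endpoint. We show that a unimodular angular limit exists as soon as the distortion is eventually at least $2/\pi$. This constant is best possible, and we also find the optimal second-order term. For each lower bound in $(2/\pi,1]$ we obtain sharp estimates for angles, distances and the Hölder exponent, and an integral criterion for a fractional angular derivative. The known criteria for weak and strong conformality are the endpoint case.

## 1. Introduction

Let $\varphi:\mathbb D\to\mathbb D$ be holomorphic and let $\sigma\in\partial\mathbb D$. Write $k$ for hyperbolic distance (curvature $-1$), and let
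$$D\varphi(\zeta)=\frac{(1-|\zeta|^2)\,|\varphi'(\zeta)|}{1-|\varphi(\zeta)|^2}\le 1$$
be the hyperbolic distortion. For $0\le\vartheta<\pi/2$ define the Stolz angle
$$\Delta_\vartheta=\{\zeta:\ |\arg(1-\bar\sigma\zeta)|\le\vartheta,\ 0<|\zeta-\sigma|\le\cos\vartheta\}.$$

### Known results

The main results of Gumenyuk, Kourou, Moucha and Roth [GKMR, Theorems 1 and 2] include the following.

**(W)** $D\varphi(r\sigma)\to1$ as $r\to1$ if and only if $\varphi$ has an angular limit $\omega\in\partial\mathbb D$ at $\sigma$ and
$$\angle\lim_{\zeta\to\sigma}\arg\frac{1-\bar\omega\varphi(\zeta)}{1-\bar\sigma\zeta}=0.$$
Another equivalent condition is that $k(\varphi(\zeta),\varphi(\zeta'))/k(\zeta,\zeta')\to1$ as $\zeta,\zeta'\to\sigma$ non-tangentially.

**(S)** $\int_0^1(1-D\varphi(r\sigma))\frac{dr}{1-r}<\infty$ if and only if $\varphi$ has a finite angular derivative at $\sigma$ in the sense of Carathéodory.

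In both statements the hard direction goes from the distortion to the boundary behaviour.

Statement (S) was also proved by Ivrii and Urbański [IU, Theorem B.1]. They use the fact that, when $D\varphi$ is sufficiently close to $1$, the image of the radius has small geodesic curvature and hence stays near a geodesic. This method has a natural limit. If $\varphi(\zeta)=D\zeta+b\zeta^2+\cdots$ with $D>0$, the image of $(-1,1)$ has geodesic curvature $|\operatorname{Im}b|/D^2$ at $0$. The sharp bound for this quantity is $(1-D^2)/D^2$, which is below the critical curvature $1$ only when $D>1/\sqrt2$.

Related work is global in nature. Bampouras and Nicolau [BN] study $L^p$ norms of the integral in (S). Ivrii and Nicolau [IN] obtain quasigeodesic rays, and Hölder behaviour almost everywhere with an unspecified exponent, for maps of bounded compression. I know of no earlier sharp result on the behaviour at a given boundary point when the lower bound for the distortion is smaller than $1$.

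### New results

Put
$$c(a)=\frac{a}{\sin(\pi a/2)},\qquad 0<a\le1 .$$
This function increases strictly from $c(0+)=2/\pi$ to $c(1)=1$.

**Theorem 1.** *Let $0<a\le1$ and suppose that $\liminf_{r\to1}D\varphi(r\sigma)\ge c(a)$. Then $\varphi$ has an angular limit $\omega\in\partial\mathbb D$ at $\sigma$, and for every $\vartheta\in[0,\pi/2)$:*

1. $\displaystyle\limsup_{\Delta_\vartheta\ni\zeta\to\sigma}|\arg(1-\bar\omega\varphi(\zeta))|\le(1-a)\frac\pi2+a\vartheta$;
2. $\displaystyle\liminf\frac{k(\varphi(\zeta),\varphi(\zeta'))}{k(\zeta,\zeta')}\ge a$ *as $k(\zeta,\zeta')\to\infty$ with $\zeta,\zeta'\in\Delta_\vartheta$;*
3. $\displaystyle\liminf_{r\to1}\frac{(1-r)|\varphi'(r\sigma)|}{|\varphi(r\sigma)-\omega|}\ge a$;
4. $\varphi(\zeta)-\omega=O(|\zeta-\sigma|^b)$ *in $\Delta_\vartheta$ for every $b<a$.*

**Theorem 2.** *Let $0<a\le1$ and suppose that*
$$\int_0^1\big(c(a)-D\varphi(r\sigma)\big)_+\,\frac{dr}{1-r}<\infty .$$
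*Then there is $\omega\in\partial\mathbb D$ such that*
$$L=\angle\lim_{\zeta\to\sigma}\frac{1-\bar\omega\varphi(\zeta)}{(1-\bar\sigma\zeta)^a}$$
*exists and is finite. If $L\ne0$, then $\arg L=\pm(1-a)\pi/2$ and $D\varphi(r\sigma)\to c(a)$. Moreover, for each $\vartheta$ there is a constant $C$ such that*
$$k(\varphi(\zeta),\varphi(\zeta'))\ge a\,k(\zeta,\zeta')-C\qquad(\zeta,\zeta'\in\Delta_\vartheta).\tag{1}$$

Both theorems are sharp for every $a$. Take $\sigma=1$ and define $\varphi_a:\mathbb D\to\mathbb D$ by
$$\frac{1+\varphi_a(\zeta)}{1-\varphi_a(\zeta)}=e^{i(1-a)\pi/2}\Big(\frac{1+\zeta}{1-\zeta}\Big)^a .$$
A direct computation gives $D\varphi_a\equiv c(a)$ on $(-1,1)$. This map gives equality in parts 1–3 of Theorem 1, and it has $L\neq0$. The maps $\varphi_b$ with $b<a$ show that $c(a)$ cannot be replaced by a smaller number in any of parts 1–4, or in Theorem 2.

**Theorem 3.** *Suppose that for all $r$ close to $1$,*
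$$D\varphi(r\sigma)\ge\frac2\pi-\frac{\pi}{12}\,\frac1{\log^2(1-r)}.$$
*Then $\varphi$ has an angular limit of modulus $1$ at $\sigma$. If $\pi/12$ is replaced by any larger constant, there is a map satisfying the inequality whose radial cluster set at $\sigma$ is the whole unit circle.*

For $a=1$, Theorem 2 is the hard direction of (S). The hard direction of (W) follows from the case $a=1$ of Theorem 1, as shown at the end of Section 6. For $a<1$ we do not claim converses. Section 8 gives applications to oblique rays and closed geodesics.

### Method

We take the largest metric of curvature $-1$ on one side of the diameter through $\sigma$ that agrees, near $\sigma$ on the diameter, with the pull-back metric of $\varphi$. Its developing map sends the end of the radius to a locally convex curve which bends at least as much as the image under $\varphi$. Comparing the two curves is in the spirit of the Cauchy–Schur arm lemma.

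The developing map also reflects across the ideal boundary, where the maximum principle bounds its Schwarzian derivative. This reduces the problem to Sturm comparison for a Riccati equation. The constant $\pi/12$ corresponds to Kneser's constant $1/4$ in oscillation theory.

## 2. Preliminaries

Put $h=\pi/2$, write $z=x+iy$, and let
$$S=\{|y|<h\},\qquad T=\{0<y<h\},\qquad \mathbb H=\{y>0\}.$$
Their hyperbolic densities are $1/\cos y$, $2/\sin 2y$ and $1/y$.

Besides standard function theory, ODE comparison and interior estimates for Poisson's equation, we use the following four facts.

* **Maximum principle in a strip.** A subharmonic function on a horizontal strip is $\le0$ if it is bounded above and has upper limit $\le0$ at every finite boundary point. Recall also that a continuous nonnegative function is subharmonic if it is subharmonic where it is positive.
* **Liouville's theorem** (see [KR]). On a simply connected domain, every smooth solution of $\Delta U=e^{2U}$ has the form $e^U=|g'|/\operatorname{Im}g$, with $g$ a locally univalent holomorphic map into $\mathbb H$. The map $g$ is unique up to composition with an automorphism of $\mathbb H$. Conversely, every such $g$ gives a solution.
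* **Reflection** (Kraus, Roth and Ruscheweyh [KRR]). Let $\psi:\mathbb D\to\mathbb D$ be holomorphic. If $D\psi(\zeta)\to1$ as $\zeta\to\xi$ for every $\xi$ in an open arc of $\partial\mathbb D$, then $\psi$ extends holomorphically across the arc and maps it into $\partial\mathbb D$.
* **Typically real functions** (Dieudonné, Rogosinski; see [D, §2.8]). If $t(w)=w+\sum_{n\ge2}a_nw^n$ is holomorphic in $\mathbb D$ and $\operatorname{Im}t(w)\operatorname{Im}w\ge0$, then $|a_n|\le n$.

### Strip coordinates

The map $\zeta=\sigma\tanh(z/2)$ takes $S$ conformally onto $\mathbb D$. The point $r\sigma$ corresponds to $x=\log\frac{1+r}{1-r}$, and
$$1-\bar\sigma\zeta=\frac{2}{1+e^z}\sim2e^{-z}\qquad(x\to+\infty).\tag{2}$$
Set
$$f(z)=\varphi(\sigma\tanh(z/2)),\qquad \rho(z)=\frac{2|f'(z)|}{1-|f(z)|^2}=\frac{D\varphi(\zeta)}{\cos y}\le\frac1{\cos y}.$$
In particular $\rho(x)=D\varphi(r\sigma)$. If $M:\mathbb D\to\mathbb H$ is a Möbius bijection and $F=M\circ f$, then $\rho=|F'|/\operatorname{Im}F$.

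On each substrip $|y|\le\vartheta<h$, every derivative of $\rho^2$ is bounded. To see this at a point $z_0$, compose $f$ with an automorphism of $\mathbb D$ so that $f(z_0)=0$, which does not change $\rho$, and apply Cauchy's estimates. In particular, $\rho$ is uniformly continuous on such substrips.

### Two formulas

Let $G$ be a locally univalent holomorphic map into $\mathbb H$. Put $\nu=|G'|/\operatorname{Im}G$, and let $\gamma$ be a continuous branch of $\arg(iG')$. Then $G'=|G'|(\sin\gamma-i\cos\gamma)$ and $\partial_y\log|G'|=-\partial_x\gamma$. Hence
$$\partial_x\log\operatorname{Im}G=-\nu\cos\gamma,\qquad \partial_x\gamma=-\partial_y\log\nu-\nu\sin\gamma .\tag{3}$$

Next let $G$ be holomorphic near a real point $x$ and real on the real axis, with $G'(x)>0$. Put $N=G''/G'$. Suppose that $G$ is holomorphic near the segment $[x,x+iy]$ and that $|N^{(j)}|\le\lambda^{j+1}$ on this segment for $j=0,1,2$. If $\lambda y$ is small, then
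$$\frac{y\,|G'(x+iy)|}{\operatorname{Im}G(x+iy)}=1+\frac{y^2}{6}\big(N^2-2N'\big)(x)+O(\lambda^3y^3),\tag{4}$$
with an absolute implied constant. Indeed,
$$G'(x+it)/G'(x)=\exp\big(itN(x)-\tfrac12t^2N'(x)+O(\lambda^3t^3)\big),$$
and $\operatorname{Im}G(x+iy)=\int_0^y\operatorname{Re}G'(x+it)\,dt$.

## 3. The comparison metric

In Sections 3 and 4 we assume that $\rho\ge1/2$ on some half-line $[x_0,\infty)$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
$$p(x)=1\quad(x\le x_0),\qquad p(x)=\rho(x)^{\chi(x-x_0)}\quad(x\ge x_0).$$
Then $\max(\rho,\frac12)\le p\le1$ on $\mathbb R$, and $p=\rho$ on $[x_0+1,\infty)$. Every derivative of $\log p$ is bounded.

**Lemma 4.** *There is a smooth solution $U$ of $\Delta U=e^{2U}$ in $T$, of class $C^1$ up to the line $y=h$, such that $\mu=e^U$ satisfies*
$$\mu(x+ih)=p(x),\qquad \frac{2}{\sinh2y}\le\mu(x+iy)\le\frac1{\sin y}.\tag{5}$$
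*For every $\delta>0$, the gradient $\nabla U$ is bounded on $\delta\le y\le h$.*

*Proof.* The functions $U_-=\log(2/\sinh2y)$ and $U_+=-\log\sin y$ solve the equation, and $U_-\le U_+$. On the boundary of $R_n=(-n,n)\times(1/n,h)$ prescribe the continuous data
$$\max\{U_-(y),\ U_+(y)+\log p(x)\}.$$
These data lie between $U_-$ and $U_+$. They equal $\log p$ on the top side, because $2/\sinh\pi<1/2$.

Let $H$ be their harmonic extension and let $\mathcal G$ be the Green operator of $-\Delta$ on $R_n$. The map $V\mapsto H-\mathcal G[e^{2V}]$ is a continuous self-map of $\{V\in C(\overline{R_n}):V\le H\}$ with relatively compact image. Schauder's fixed point theorem gives a solution $U_n$ of the Dirichlet problem. By the maximum principle, $U_-\le U_n\le U_+$.

On $R_n\cap\{y>\delta/2\}$, the function $U_n-\log p(x)$ and its Laplacian are bounded independently of $n$. This function vanishes on the top side. Reflect it oddly across that side and apply the interior $C^{1,1/2}$ estimate for Poisson's equation. For large $n$ this bounds $U_n$ in $C^{1,1/2}$ on $\{|x|\le n-1,\ \delta\le y\le h\}$, independently of $n$. A subsequence converges to the required $U$, which is smooth in $T$ by elliptic regularity. ∎

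**Lemma 5.** *Let $G:T\to\mathbb H$ be holomorphic and put $\nu=|G'|/\operatorname{Im}G$. Suppose that $y\nu$ is bounded, and that $\nu$ extends continuously to $y=h$ with $\nu(x+ih)\le p(x)$. Then $\nu\le\mu$ in $T$.*

*Proof.* The function $\log^+(\nu/\mu)$ is bounded and vanishes on $y=h$. Where it is positive, its Laplacian is $\nu^2-\mu^2>0$, so it is subharmonic. It tends to $0$ as $y\to0$, by (5) and the Schwarz–Pick bound $\nu\le2/\sin2y$. Hence it vanishes identically. ∎

Apply Lemma 5 to $F(z-ih)$ and to $-\overline{F(\bar z+ih)}$, where $F=M\circ f$. This gives
$$\rho\big(x\pm i(h-y)\big)\le\mu(x+iy).$$
For $x\ge x_0+1$ there is equality at $y=h$. Comparing one-sided derivatives there, we obtain
$$\kappa(x):=-\partial_yU(x+ih)\ \ge\ |\partial_y\log\rho(x)|\qquad(x\ge x_0+1).\tag{6}$$
The function $\kappa$ is continuous and bounded.

By Liouville's theorem, $\mu=|g'|/\operatorname{Im}g$ for a locally univalent $g:T\to\mathbb H$. By (5), the hyperbolic distortion $\frac12\mu\sin2y$ of $g$ tends to $1$ uniformly as $y\to0$. Transfer the reflection theorem to $T$ and $\mathbb H$ by conformal maps. It shows that $g$ extends meromorphically to $S$, with $g(\bar z)=\overline{g(z)}$.

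Since $g(T)\subset\mathbb H$, the extension is locally injective at real points and preserves the orientation of $\mathbb R\cup\{\infty\}$. Define
$$Q=-2S_g\quad\text{on }\mathbb R,$$
where $S_g$ is the Schwarzian derivative. The function $Q$ is real analytic and does not depend on the choice of $g$. Where $g$ is finite, $Q=N^2-2N'$ with $N=g''/g'$.

For fixed $x$ we may choose $g$ finite at $x$. Then (4) gives
$$y\,\mu(x+iy)=1+\tfrac16Q(x)y^2+O(y^3)\qquad(y\to0).\tag{7}$$
Since $\mu\le1/\sin y$, it follows that
$$Q\le1.\tag{8}$$

## 4. The comparison theorem

**Proposition 6.** *Let $N_0\in C^1(\mathbb R)$ satisfy*
$$-1\le N_0\le\tfrac12,\qquad N_0^2-2N_0'\le Q .$$
*Then $g$, the map $F=M\circ f$ and a point $x_1\ge x_0+1$ can be chosen so that the following hold.*

**(a)** *The map $g$ is holomorphic in $S$. On $\mathbb R$ we have $g'>0$, and $N=g''/g'$ satisfies $-1\le N\le N_0$. The branch of $\log g'$ that is real on $\mathbb R$ is Lipschitz on $\overline S$.*

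**(b)** *Put $\beta(x)=h+\operatorname{Im}\log g'(x+ih)$. There is a continuous branch $\alpha(x)$ of $\arg(iF'(x))$ such that $|\alpha|\le\beta<\pi$ on $[x_1,\infty)$. On this half-line,*
$$\frac{d}{dx}\log\frac{\operatorname{Im}F(x)}{\operatorname{Im}g(x+ih)}=-\rho\,(\cos\alpha-\cos\beta)\le0.\tag{9}$$

**(c)** *There is a constant $C$ such that*
$$\operatorname{Im}F(t)\le C\operatorname{Im}F(s)\,\exp\int_s^tN_0(x)\,dx\qquad(x_1\le s\le t).$$

*Proof.* **Step 1: the choice of $g$.** Consider the Riccati equation
$$2N'=N^2-Q.$$
By (8) the constant $-1$ is a subsolution, and by hypothesis $N_0$ is a supersolution. So the solution with value $-1$ at $x=-n$ exists on $[-n,\infty)$ and stays between $-1$ and $N_0$. Letting $n\to\infty$ along a subsequence gives a solution $N$ on $\mathbb R$ with $-1\le N\le N_0$.

The increasing function $x\mapsto\int_0^x\exp\big(\int_0^tN\big)\,dt$ has Schwarzian derivative $-Q/2$. It is therefore the composition of $g|_{\mathbb R}$ with an automorphism of $\mathbb H$. Replace $g$ by this composition. Now $g$ has no poles in $S$, and on $\mathbb R$ we have $g'>0$ and $g''/g'=N$.

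**Step 2: $g''/g'$ is bounded.** For each real $x$, the function
$$w\mapsto\frac{g(x+w)-g(x)}{g'(x)}$$
is typically real in $\mathbb D$. The coefficient bounds give an absolute $\delta>0$ such that $g''/g'$ is bounded on $|y|\le\delta$.

For $\delta\le y<h$, the identity $\log|g'|=U+\log\operatorname{Im}g$ gives
$$|g''/g'|\le|\nabla U|+\mu,$$
which is bounded by Lemma 4. By symmetry, $\log g'$ is Lipschitz on $\overline S$. This proves (a).

It follows that $g$ is $C^1$ up to $y=h$, and that
$$\operatorname{Im}g(x+ih)=\frac{|g'(x+ih)|}{p(x)}\asymp g'(x)\tag{10}$$
uniformly in $x$. The identity $\log|g'|=U+\log\operatorname{Im}g$ now shows that $\log g'$ is also $C^1$ up to $y=h$. Thus (3) holds for $g$ on that line. In particular,
$$\beta'=\kappa-\rho\sin\beta\qquad(x\ge x_0+1).\tag{11}$$

**Step 3: eventually $0\le\beta<\pi$.** The function $\operatorname{Im}\log g'(z)+y$ is bounded and harmonic in $T$. Its boundary values are $0$ on the bottom line and $\beta$ on the top line. The Poisson kernel of $T$ for the top line is
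$$P(x,y)=\frac1\pi\,\frac{\sin2y}{\cosh2x+\cos2y}.\tag{12}$$
Differentiating the Poisson representation at $y=0$ gives
$$N(x)+1=\frac1\pi\int_{\mathbb R}\frac{\beta(t)}{\cosh^2(x-t)}\,dt.\tag{13}$$

By (6) and (11), $\beta'\ge-\rho\sin\beta$ on $[x_0+1,\infty)$. The constants $0$ and $\pi$ solve $\gamma'=-\rho\sin\gamma$. Hence if $\beta\ge0$ at some point of this half-line, then $\beta\ge0$ at all later points. The same holds for the inequality $\beta\ge\pi$.

If $\beta\ge\pi$ at some point of the half-line, then (13) gives $\liminf_{x\to+\infty}N(x)\ge1$. This contradicts $N\le\frac12$.

Suppose next that $\beta<0$ on the whole half-line. Then (13) gives $0\le N(x)+1\le Ce^{-2x}$ for large $x$. On the other hand, by (8),
$$2(N+1)'\ge N^2-1\ge-2(N+1).$$
So $e^x(N+1)$ is nonnegative and nondecreasing on $\mathbb R$, and it tends to $0$ at $+\infty$. Therefore $N\equiv-1$. But then $g'(z)=g'(0)e^{-z}$ and $\beta\equiv0$, a contradiction.

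Hence there is $x_1\ge x_0+1$ such that $0\le\beta<\pi$ on $[x_1,\infty)$.

**Step 4: the choice of $F$.** Choose $M$ so that $iF'(x_1)>0$, and take $\alpha(x_1)=0$. By (3) and (6),
$$|\alpha'+\rho\sin\alpha|\le\kappa\qquad(x\ge x_1).$$
Thus both $\alpha$ and $-\alpha$ are subsolutions of (11), and both are at most $\beta$ at $x_1$. So $|\alpha|\le\beta$ on $[x_1,\infty)$. The first identity in (3) now gives (9), which proves (b).

Finally, (c) follows from (9), (10) and $g'(t)/g'(s)=\exp\int_s^tN\le\exp\int_s^tN_0$. ∎

## 5. Proof of Theorem 2

The hypothesis says that $\int_0^\infty(c(a)-\rho(x))_+\,dx<\infty$. Since $\rho$ is uniformly continuous, $\liminf_{x\to\infty}\rho(x)\ge c(a)>\frac12$. So Section 3 applies for every large $x_0$.

Put $d=\log^+(c(a)/p)$. Then $d=0$ on $(-\infty,x_0]$, and $d\le2(c(a)-\rho)_+$ on $[x_0,\infty)$. Fix $x_0$ so large that $\int_{\mathbb R} d\le a^2/12$, and set
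$$\varepsilon(x)=2\int_{\mathbb R}e^{-|x-t|}d(t)\,dt.$$
Then $\varepsilon\in C^2\cap L^1$, $\ 0\le\varepsilon\le a^2/6$, and $\varepsilon''=\varepsilon-4d\le\varepsilon$.

**Step 1: $Q\ge a^2-6\varepsilon$.** Let $\mu_a=a/\sin(ay)$. It satisfies $\Delta\log\mu_a=\mu_a^2$ and $1/y\le\mu_a\le1/\sin y$, and it equals $c(a)$ on $y=h$.

The function $v=\log^+(\mu_a/\mu)$ is bounded in $T$, with boundary values $0$ on the bottom and $d$ on the top. Where $v>0$,
$$\Delta v=\mu_a^2(1-e^{-2v})\ge y^{-2}(1-e^{-2v}).\tag{14}$$
So $v$ is subharmonic and lies below the Poisson integral of $d$. Since $\cos2>-\frac12$, formula (12) gives $P(x,1)\le\frac4\pi e^{-|x|}$. Hence
$$v(x+i)\le\tfrac2\pi\varepsilon(x)\le\tfrac7{10}\varepsilon(x).$$

On $0<y<1$ consider the barrier
$$w=\varepsilon(x)q(y),\qquad q(y)=y^2-\tfrac3{10}y^4.$$
We have $0\le q\le y^2$, $\ q(1)=\frac7{10}$ and $q''=2q/y^2-3y^2$. Using $\varepsilon''\le\varepsilon\le1$, we get
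$$\Delta w\le\varepsilon\,(q+q'')\le\frac{2w}{y^2}-2\varepsilon y^2\le\frac{2w-2w^2}{y^2}\le\frac{1-e^{-2w}}{y^2}.$$
Together with (14), this shows that $(v-w)_+$ is subharmonic on $0<y<1$. It is bounded and vanishes on both boundary lines, so $v\le w$.

In particular $\log(\mu_a/\mu)\le\varepsilon(x)y^2$ for $0<y<1$. Let $y\to0$, and use (7) and $y\mu_a=1+a^2y^2/6+O(y^4)$. This gives $Q\ge a^2-6\varepsilon$.

**Step 2: the boundary value and inequality (1).** Define
$$u(x)=3\int_{-\infty}^xe^{-a(x-t)/2}\varepsilon(t)\,dt.$$
Then $u\in L^1$, $\ 0\le u\le a$, and $2u'+au=6\varepsilon$. The function $N_0=u-a$ takes values in $[-1,0]$, and
$$N_0^2-2N_0'=a^2-6\varepsilon+u(u-a)\le Q.$$
Proposition 6 therefore applies. Since $u\in L^1$, it gives
$$\operatorname{Im}F(t)\le Ce^{-a(t-s)}\operatorname{Im}F(s)\qquad(x_1\le s\le t).\tag{15}$$

On $\mathbb R$ we have $|F'|=\rho\operatorname{Im}F\le\operatorname{Im}F$. So $F(x)$ has a finite real limit as $x\to+\infty$. After subtracting a real constant from $M$, we may assume that this limit is $0$. Integrating (15) gives
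$$|F(x)|\le (C/a)\operatorname{Im}F(x)\qquad(x\ge x_1).\tag{16}$$

Put $\omega=M^{-1}(0)\in\partial\mathbb D$. The Möbius map $W\mapsto1-\bar\omega M^{-1}(iW)$ takes the right half-plane onto the disk with centre $1$ and radius $1$, and it fixes $0$. Its derivative $\lambda$ at $0$ is therefore positive, and
$$1-\bar\omega f=\lambda\,(-iF)\,(1+O(F))\qquad\text{as }F\to0.\tag{17}$$

By (15), for $s,t\ge x_1$,
$$k(f(s),f(t))\ge\Big|\log\frac{\operatorname{Im}F(t)}{\operatorname{Im}F(s)}\Big|\ge a|t-s|-\log C.$$
In strip coordinates, $\Delta_\vartheta$ lies within bounded hyperbolic distance of $[x_1,\infty)$. So (1) follows from the triangle inequality and the Schwarz–Pick lemma.

**Step 3: $e^{ax}F(x)$ converges.** We have $e^{ax}g'(x)=g'(0)\exp\int_0^x(N+a)$, and $N+a\le u\in L^1$. Hence $e^{ax}g'(x)$ tends to a limit $A\in[0,\infty)$.

If $A=0$, then $e^{ax}F(x)\to0$ by (9), (10) and (16).

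Suppose that $A>0$. The functions $z\mapsto\log g'(x+z)+a(x+z)$ are uniformly Lipschitz on $\overline S$. As $x\to+\infty$ they tend to $\log A$ for real $z$. By the Arzelà–Ascoli theorem and the identity theorem, they tend to $\log A$ locally uniformly on $\overline S$. Consequently
$$\beta(x)\to(1-a)h,\qquad e^{ax}\operatorname{Im}g(x+ih)\to A\int_0^h\cos(ay)\,dy=\frac{A}{c(a)},$$
and
$$\rho(x)=\frac{|g'(x+ih)|}{\operatorname{Im}g(x+ih)}\to c(a).$$
By (9), $e^{ax}\operatorname{Im}F(x)$ tends to a limit $B\in[0,\infty)$. If $B=0$, then again $e^{ax}F(x)\to0$, by (16).

If $B>0$, then (9) shows that the nonnegative function $\cos\alpha-\cos\beta$ is integrable on $[x_1,\infty)$. It is Lipschitz, because $\alpha'$ and $\beta'$ are bounded, so it tends to $0$. Thus $|\alpha|\to(1-a)h$. By continuity, $\alpha$ has a limit $\alpha_\infty=\pm(1-a)h$. Since $F'=-i\rho e^{i\alpha}\operatorname{Im}F$ and $F(x)=-\int_x^\infty F'$, we obtain
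$$-ie^{ax}F(x)\to\frac{c(a)B}{a}\,e^{i\alpha_\infty}.$$

**Step 4: the angular limit.** For $w_1,w_2\in\mathbb H$ we have $\big|\log|w_1/w_2|\big|\le k(w_1,w_2)$. By the Schwarz–Pick lemma, $|F(x+iy)|\le C_\vartheta|F(x)|$ for $|y|\le\vartheta<h$. So $e^{az}F(z)$ is bounded on each half-strip $\{x\ge0,\ |y|\le\vartheta\}$.

By Step 3 and Vitali's theorem applied to its translates, $e^{az}F(z)$ converges as $x\to+\infty$, uniformly for $|y|\le\vartheta$. By (2) and (17), the limit $L$ exists and is a positive multiple of $\lim_{x\to\infty}(-ie^{ax}F(x))$. It is nonzero only if $A>0$ and $B>0$. In that case $\arg L=\alpha_\infty$ and $\rho(x)\to c(a)$. ∎

## 6. Proof of Theorem 1

The hypothesis of Theorem 2 holds with any $b\in(0,a)$ in place of $a$. This gives the angular limit $\omega\in\partial\mathbb D$, together with parts 2 and 4.

Take $F$ from the proof of Theorem 2 for one such exponent, and put
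$$\Phi=-\log(-iF):S\to S.$$
Then $\rho=|\Phi'|/\cos\operatorname{Im}\Phi$ and $\operatorname{Re}\Phi(x)\to+\infty$. By (16),
$$m:=\limsup_{x\to+\infty}|\operatorname{Im}\Phi(x)|<h.$$
Write $m=(1-a_*)h$, where $0<a_*\le1$.

For any real sequence $t_n\to+\infty$, the maps $\Phi(t_n+z)-\operatorname{Re}\Phi(t_n)$ have a subsequence converging locally uniformly to a holomorphic map $\Psi:S\to S$. Call such a $\Psi$ a *limit map*. Every limit map satisfies $|\operatorname{Im}\Psi|\le m$ on $\mathbb R$. The maximum principle in the two halves of $S$ gives
$$|\operatorname{Im}\Psi(x+iy)|\le m+a_*|y|=h-a_*(h-|y|).\tag{18}$$

Choose $t_n$ so that $|\operatorname{Im}\Psi(0)|=m$. Then one of the harmonic functions $\pm\operatorname{Im}\Psi$ touches $m+a_*|y|$ from below at $0$. Its $x$-derivative there is $0$, and its $y$-derivative has modulus at most $a_*$. Hence $|\Psi'(0)|\le a_*$, and
$$c(a)\le\lim_{n\to\infty}\rho(t_n)=\frac{|\Psi'(0)|}{\cos m}\le\frac{a_*}{\sin(a_*h)}=c(a_*).$$
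So $a_*\ge a$.

Since (18) holds for every limit map, it follows that
$$\limsup_{x\to+\infty}\ \sup_{|y|\le\vartheta}|\operatorname{Im}\Phi(x+iy)|\le(1-a)h+a\vartheta .$$
By (2) and (17), uniformly on substrips,
$$\arg(1-\bar\sigma\zeta)=-y+o(1),\qquad \arg(1-\bar\omega\varphi(\zeta))=-\operatorname{Im}\Phi(z)+o(1).$$
This proves part 1.

Logarithmic differentiation of (2) and of the Möbius relation behind (17) gives
$$\frac{(1-r)|\varphi'(r\sigma)|}{|\varphi(r\sigma)-\omega|}=(1+o(1))\,|\Phi'(x)|=(1+o(1))\,\rho(x)\cos\operatorname{Im}\Phi(x).$$
The lower limit of the right side is at least $c(a)\cos((1-a)h)=a$. This proves part 3. ∎

**The case $a=1$.** Here $m=0$. Every limit map fixes $0$, is real on $\mathbb R$ and has $|\Psi'(0)|=1$. By the Schwarz lemma, $\Psi(z)=\pm z$. So the continuous function $\Phi'(x)$ tends to $1$ or to $-1$, and the limit is $1$ because $\operatorname{Re}\Phi(x)\to+\infty$. Thus every limit map is the identity, and $\operatorname{Im}\Phi(z)-y\to0$ uniformly on substrips. This is the angle preservation in (W).

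## 7. Proof of Theorem 3

Since $x=|\log(1-r)|+O(1)$, the hypothesis gives
$$h\rho(x)\ge1-\frac{h^2}{6x^2}-O(x^{-3})\qquad(x\to+\infty).\tag{19}$$

For large $R$, define $g_0$ on the strip $|y|<2$ by $g_0(0)=0$ and
$$g_0'(z)=(z^2+R^2)^{-1/2}\big(\log(z^2+R^2)\big)^{-3/2}.$$
Then
$$N_0:=\frac{g_0''}{g_0'}=-\frac{z}{z^2+R^2}\Big(1+\frac3{\log(z^2+R^2)}\Big).$$
As $R\to\infty$, $N_0\to0$ uniformly on this strip, so $g_0'(x+iy)/g_0'(x)\to1$ uniformly. We may therefore fix $R$ so that $|N_0|\le\frac12$ and, for $0<y\le h$,
$$\operatorname{Im}g_0>0,\qquad y\nu_0\le\tfrac32,\qquad\text{where }\nu_0=\frac{|g_0'|}{\operatorname{Im}g_0}.$$
Since $\frac32<h$, we have $\nu_0(x+ih)<1$ for all $x$.

As $x\to+\infty$, we have $N_0^{(j)}(x+iy)=O(x^{-1-j})$ for $j=0,1,2$, uniformly for $0\le y\le h$. On the real axis,
$$N_0(x)=-\frac1x-\frac3{2x\log x}+O(x^{-3}),$$
and this expansion may be differentiated. Hence
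$$N_0^2-2N_0'=-\frac1{x^2}-\frac3{4x^2\log^2x}+O(x^{-4}).$$
Formula (4), with $\lambda=O(1/x)$ and $y=h$, gives
$$h\nu_0(x+ih)=1-\frac{h^2}{6x^2}-\frac{h^2}{8x^2\log^2x}+O(x^{-3}).$$

Comparing with (19), we can choose $x_0$ so that $\rho(x)\ge\max\{\frac12,\nu_0(x+ih)\}$ for $x\ge x_0$. With this $x_0$ in Section 3, we have $\nu_0(x+ih)\le p(x)$ for all real $x$. Lemma 5 gives $\nu_0\le\mu$ in $T$. Letting $y\to0$ in (4) and (7), we obtain $N_0^2-2N_0'\le Q$ on $\mathbb R$.

Proposition 6(c) now yields
$$|F'(x)|\le\operatorname{Im}F(x)\le Cg_0'(x)=O\Big(\frac1{x\log^{3/2}x}\Big).$$
The right side is integrable at $+\infty$ and tends to $0$. So $F(x)$ converges to a real number. Thus $\varphi$ has a unimodular radial limit at $\sigma$, which is an angular limit by Lindelöf's theorem.

**Sharpness.** For $\tau>0$ let
$$f(z)=\exp\big(i\tau\log(z+ih)\big),\qquad z\in S.\tag{20}$$
Put $t=\arg(z+ih)\in(0,\pi)$. Then $|f|=e^{-\tau t}<1$, and
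$$\rho(x+iy)=\frac{\tau}{|z+ih|\sinh\tau t}=\frac1{y+h}\cdot\frac{\tau\sin t}{\sinh\tau t}.\tag{21}$$
On the real axis $t=h/x+O(x^{-3})$ as $x\to+\infty$, so
$$\rho(x)=\frac2\pi-\frac{\pi}{12}\cdot\frac{1+\tau^2}{x^2}+O(x^{-4}).$$

Given $K>\pi/12$, choose $\tau$ with $(1+\tau^2)\pi/12<K$. The corresponding map $\varphi$ satisfies $D\varphi(r\sigma)\ge2/\pi-K/\log^2(1-r)$ for $r$ near $1$. However, $|f(x)|\to1$ and $\arg f(x)=\tau\log|x+ih|\to\infty$. So the radial cluster set is the whole unit circle. ∎

With a constant lower bound below $2/\pi$, the image of the radius need not even approach the boundary. The map $f(z)=e^{i\tau(z+ih)}$ wraps $\mathbb R$ around a circle inside $\mathbb D$, and it has $\rho\equiv\tau/\sinh(\tau h)$ on $\mathbb R$. These values fill the interval $(0,2/\pi)$.

## 8. Two consequences

**Corollary 7 (oblique rays).** *Let $\Gamma\subset\mathbb D$ be a segment ending at $\sigma$ and making an angle $\eta\in(0,\pi/2]$ with the unit circle. If*
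$$\liminf_{\Gamma\ni\zeta\to\sigma}D\varphi(\zeta)>\frac{\sin\eta}{\eta},$$
*then $\varphi$ has a unimodular angular limit at $\sigma$. The statement is false with $\ge$ in place of $>$.*

*Proof.* By symmetry we may assume that, in strip coordinates, $\Gamma$ is asymptotic to the line $y=\eta-h$. On this line $\cos y=\sin\eta$. By the uniform continuity of $\rho$, the hypothesis means that
$$\liminf_{x\to+\infty}\rho(x+i(\eta-h))>1/\eta.$$

The map $z\mapsto f(\eta z/h+i(\eta-h))$ sends $S$ into $\mathbb D$, and its distortion along $\mathbb R$ has lower limit greater than $1/h=2/\pi$ at $+\infty$. By Theorem 1, $f$ has a unimodular limit along the line $y=\eta-h$. Lindelöf's theorem gives the angular limit.

For the map (20), which has no angular limit, formula (21) gives $\rho(x+i(\eta-h))\to1/\eta$. ∎

**Corollary 8 (a reverse Schwarz lemma for closed geodesics).** *Let $\psi:X\to Y$ be a holomorphic map of hyperbolic Riemann surfaces, and let $\gamma$ be a closed geodesic in $X$ of length $\ell$. Suppose that the hyperbolic distortion of $\psi$ is at least $c(a)$ on $\gamma$, where $0<a\le1$. Then $\psi\circ\gamma$ is freely homotopic to a closed geodesic of length at least $a\ell$. This is sharp for all $a$ and $\ell$.*

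*Proof.* Lift $\psi$ to $f:S\to\mathbb D$, with $\mathbb R$ covering $\gamma$. Then $f(z+\ell)=A(f(z))$ for a deck transformation $A$ representing $\psi\circ\gamma$. By (1),
$$k\big(f(0),A^n(f(0))\big)\ge an\ell-C\qquad(n\ge1).$$
So $A$ is hyperbolic, with translation length at least $a\ell$. Equality holds for the map of annuli $S/\ell\mathbb Z\to S/a\ell\mathbb Z$ induced by $z\mapsto az+i(1-a)h$. ∎

## References

[BN] K. Bampouras and A. Nicolau, *Inner functions, Möbius distortion and angular derivatives*, arXiv:2503.03414.

[D] P. L. Duren, *Univalent Functions*, Springer, 1983.

[GKMR] P. Gumenyuk, M. Kourou, A. Moucha and O. Roth, *Hyperbolic distortion and conformality at the boundary*, Adv. Math. (2025); arXiv:2410.13965.

[IN] O. Ivrii and A. Nicolau, *Analytic mappings of the unit disk with bounded compression*, arXiv:2507.15200.

[IU] O. Ivrii and M. Urbański, *Inner functions and laminations*, arXiv:2405.02878.

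[KR] D. Kraus and O. Roth, *Conformal metrics*, in: Topics in Modern Function Theory, Ramanujan Math. Soc., 2013.

[KRR] D. Kraus, O. Roth and S. Ruscheweyh, *A boundary version of Ahlfors' lemma, locally complete conformal metrics and conformally invariant reflection principles for analytic maps*, J. Anal. Math. 101 (2007), 219–256.
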